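\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\jx}{\langle\xi\rangle}

\title{Hybrid zones under stable dispersal:\\ the time scale and optimal rates of convergence to curvature flow}
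\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how closely the interface of the fractional Allen--Cahn equation follows its limiting curvature flow, for every stable index $\alpha\in(0,2)$ and unprepared initial data. If $\delta$ is the dispersal length, the interface at time $t$ lies within $O(\delta^{\alpha/(1+\alpha)}+t\delta^{|\alpha-1|})$ of the flow, with $\delta^{|\alpha-1|}$ read as $1/|\log\delta|$ when $\alpha=1$. At a larger distance $r$, the solution differs from $0$ or $1$ by a quantity of order $(\delta/r)^\alpha$. Both estimates are optimal. For $\alpha\in(1,2)$ and smooth data, we expand the position of the interface in powers of $\delta^{\alpha-1}$ and show that its thickness is of order $\delta$. For $\alpha\in[1,2)$ we also prove convergence past singularities. The results apply to every scaling of the equation. They correct the main theorem of Becker, Etheridge and Letter, under whose scalings the limiting interface does not move.
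\end{abstract}

\section{Introduction}

Bistable reaction-diffusion equations describe media in which two stable states compete for space. Seen from far away, the states occupy regions separated by a thin interface, and one would like to know where this interface is and how thin it is. In population genetics the interface is a \emph{hybrid zone}, a strip where two types interbreed, kept narrow by the low fitness of their mixed offspring.

Many organisms occasionally disperse over very long distances. A standard way to model this is to replace the Laplacian by the generator of a symmetric $\alpha$-stable process. Each part of the hybrid zone then feels the whole population. In this work we measure the effect of these long jumps on the position of the zone, on its thickness, and on the purity of the population on either side.

\subsection{The fractional Allen--Cahn equation and hybrid zones}

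Selection against heterozygotes leads to the nonlinearity
\[ f(u)=u(1-u)(2u-1), \]
where $u$ is the local frequency of one allele. For $\partial_tu=\Delta u+\eps^{-2}f(u)$, Chen \cite{Chen} showed that an interface forms quickly and then stays within $O(\eps|\log\eps|)$ of a mean curvature flow. Alfaro, Hilhorst and Matano \cite{AHM} improved this to $O(\eps)$. Etheridge, Freeman and Penington \cite{EFP} gave a probabilistic proof of Chen's theorem by majority voting on branching Brownian motion.

Under stable dispersal the expected limit is mean curvature flow if $\alpha\ge1$ and fractional mean curvature flow if $\alpha<1$. Caffarelli and Souganidis \cite{CS} proved this for threshold dynamics. For the Allen--Cahn equation with $\alpha\ge1$, Imbert and Souganidis \cite{IS} obtained convergence under the assumption that certain travelling waves and correctors exist. Patrizi and Vaughan \cite{PV1,PV2} completed the case $\alpha=1$, and Hasani and Patrizi \cite{HP1,HP2} settled $\alpha<1$. These Allen--Cahn theorems start from well-prepared data and give no rate.

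Becker, Etheridge and Letter \cite{BEL} extended the voting representation to stable motions. They stated a theorem for $\alpha\in(1,2)$ with unprepared data, an explicit interface width and explicit error bounds, for a family of non-diffusive scalings. Our aim is the optimal theorem of this kind. It turns out that their statement has to be corrected as well as sharpened: the interface follows the flow on a clock that depends on the scaling, and for their scalings this clock stops in the limit. Section~\ref{sec:scaling} contains a short disproof of their statement which is independent of the rest of this paper.

Our proofs use the comparison principle. The form of the barriers is classical. The decaying shift is due to Fife and McLeod \cite{FM}. Correctors for nonlocal fronts are used in \cite{KS,IS,GM}, and are combined with a truncated distance function in \cite{PV2,HP1}. Expansions of the fractional Laplacian near a hypersurface with a bounded remainder appear in \cite{CLW,CFI}. A stationary counterpart of our equation \eqref{eq:h1}, a Jacobi equation with nonlocal forcing, appears in the recent preprint \cite{BDG}. The two estimates responsible for the optimal rates are Proposition~\ref{prop:expansion}, which identifies that remainder quantitatively for all $\alpha$, and Lemma~\ref{lem:ball}, which controls the formation of the interface with no logarithmic loss.

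The results are stated in Section~\ref{sec:main}. Section~\ref{sec:one} recalls the dual, discusses the scaling, and compares the problem with its one-dimensional version. The theorems are proved in Section~\ref{sec:multi}. Two geometric calculations are left to the appendix.

\section{Main Results}\label{sec:main}

Fix $n\ge2$ and $\alpha\in(0,2)$. In any dimension, write $P_s=e^{s\Delta}$ and
\begin{equation}\label{eq:sub}
L=-(-\Delta)^{\alpha/2}=c_\alpha\int_0^\infty(P_s-\mathrm{Id})\,\frac{ds}{s^{1+\alpha/2}},\qquad c_\alpha=\frac{\alpha}{2\Gamma(1-\alpha/2)}.
\end{equation}
For small $\delta>0$, set
\[
\eta=\begin{cases}\delta,&\alpha>1,\\ \delta|\log\delta|,&\alpha=1,\\ \delta^\alpha,&\alpha<1,\end{cases}
\qquad
\lambda=\begin{cases}\delta^{|\alpha-1|},&\alpha\ne1,\\ 1/|\log\delta|,&\alpha=1,\end{cases}
\qquad \beta=\delta^{\frac{\alpha}{1+\alpha}},\qquad t_\delta=8\delta\eta|\log\delta|.
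\]
Given a measurable $p:\RR^n\to[0,1]$, let $u_\delta$ solve
\begin{equation}\label{eq:AC}
\delta\eta\,\partial_tu_\delta=\delta^\alpha Lu_\delta+f(u_\delta),\qquad u_\delta(0,\cdot)=p.
\end{equation}
Any other choice of positive coefficients reduces to this form by a linear change of time.

Let $\phi$ be the increasing solution of $L\phi+f(\phi)=0$ on $\RR$ with $\phi(-\infty)=0$, $\phi(0)=\frac12$ and $\phi(\infty)=1$; see Section~\ref{sec:profile}. Put $N=\int(\phi')^2$ and
\[
\mu=\frac{\alpha}{4\pi N}\int_\RR|k|^{\alpha-2}\Big|\int_\RR e^{-ik\xi}\phi'(\xi)\,d\xi\Big|^2dk\quad\text{if }\alpha>1,\qquad \mu=\frac1{2\pi N}\quad\text{if }\alpha=1.
\]

Next we define the curvatures. Let $\Omega$ be an open set with compact $C^3$ boundary $\Gamma$, and let $d$ be the signed distance to $\Gamma$, negative in $\Omega$. On $\Gamma$, the function $H=\Delta d$ is the sum of the principal curvatures. Lemma~\ref{lem:heat} will show that
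\begin{equation}\label{eq:content}
P_s\one_{\{d>0\}}(x)=\tfrac12+H(x)\sqrt{\tfrac{s}{4\pi}}+O(s),\qquad x\in\Gamma,\ s\le1.
\end{equation}
We may therefore define
\begin{equation}\label{eq:R}
\cR(x)=c_\alpha\int_0^\infty\Big(P_s\one_{\{d>0\}}(x)-\tfrac12-\one_{\{s\le1\}}H(x)\sqrt{\tfrac{s}{4\pi}}\Big)\frac{ds}{s^{1+\alpha/2}},\qquad \cK=\cR+B_\alpha H,
\end{equation}
where $B_\alpha=c_\alpha/(\sqrt\pi(1-\alpha))$ for $\alpha\ne1$, and $B_1=0$. If $\alpha<1$, adding $B_\alpha H$ cancels the last term of the integrand, so $\cK$ is a constant multiple of the usual fractional mean curvature. If $\alpha>1$, it removes the indicator $\one_{\{s\le 1\}}$, so $\cK$ is the finite part of the same integral.

\begin{definition}[The limiting flow]
Hypersurfaces $\Gamma_t=\partial\Omega_t$, with signed distance $d(x,t)$, follow the \emph{limiting flow} if their inward normal velocity $\partial_td$ equals
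\[
\cV=\mu H\quad\text{if }\alpha\ge1,\qquad \cV=\cK/N\quad\text{if }\alpha<1.
\]
\end{definition}

\begin{assumptions}\label{ass}
The sets $\Omega_t$, $0\le t\le T$, are bounded, and their boundaries follow the limiting flow. Moreover:
\begin{enumerate}[(A)]
\item near the flow, $d$ is $C^{a,a/2}$ for some $a>3$ if $\alpha\ge1$, and $C^\infty$ if $\alpha<1$;
\item $p<\frac12$ where $d(\cdot,0)<0$, and $p>\frac12$ where $d(\cdot,0)>0$;
\item $|p(x)-\frac12|\ge\gamma(|d(x,0)|\wedge r_0)$ for some $\gamma,r_0>0$ and all $x$.
\end{enumerate}
\end{assumptions}

For $\alpha\ge1$, condition (A) holds before the first singular time whenever $\Gamma_0$ is $C^a$ for some $a>3$ \cite{Chen,ES}. Thus the hypotheses on $p$ in \cite{EFP,BEL} imply ours. For short-time existence of classical solutions when $\alpha<1$, see \cite{JL}. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,2)$ and suppose that Assumptions~\ref{ass} hold. There exist $\delta_0,c,C>0$ such that, if $\delta<\delta_0$, $t_\delta\le t\le T$ and
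\begin{equation}\label{eq:width}
|d(x,t)|\ge C(\beta+\lambda t),
\end{equation}
then
\begin{enumerate}[(1)]
\item $\displaystyle|u_\delta(t,x)-\one_{\{d(x,t)>0\}}|\le C\Big(\frac{\delta}{|d(x,t)|\wedge1}\Big)^\alpha$;
\item $\displaystyle|u_\delta(t,x)-\one_{\{d(x,t)>0\}}|\ge c\Big(\frac{\delta}{|d(x,t)|}\Big)^\alpha$, provided that $|d(x,t)|\le1$.
\end{enumerate}
\end{theorem}

Part (2) says that the error bound in (1) is always attained. The width in \eqref{eq:width} is also optimal, for every $\alpha$ and throughout the time interval.

\begin{theorem}\label{thm:optimal}
Let $\alpha\in(0,2)$ and let $\Omega_0$ be a ball, of sufficiently small radius if $\alpha=1$. Let $T$ be less than its extinction time under the limiting flow. Take $p=0$ in $\Omega_0$ and $p=\frac12+\frac12(d(\cdot,0)\wedge1)$ elsewhere. There is $c>0$ such that, for small $\delta$ and $t_\delta\le t\le T$,
\[ u_\delta(t,x)\le\tfrac14\qquad\text{whenever}\quad d(x,t)\le c(\beta+\lambda t). \]
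\end{theorem}

\begin{example}
At a fixed time $t>0$, the optimal width is of order
\[
\begin{cases}
\delta^{\alpha/(1+\alpha)}&\text{if }\alpha\le\frac{\sqrt5-1}2\text{ or }\alpha\ge\frac{\sqrt5+1}2,\\
1/|\log\delta|&\text{if }\alpha=1,\\
\delta^{|\alpha-1|}&\text{otherwise.}
\end{cases}
\]
The term $\beta$ arises while the interface forms. At distance $r$ from $\Gamma_0$, an initial bias of size $r$ competes with immigration from the other side at rate $(\delta/r)^\alpha$, and the two balance at $r=\beta$. The term $\lambda t$ comes from a correction to the velocity.
\end{example}

The equation studied in \cite{BEL} is
\begin{equation}\label{eq:BEL}
\partial_tu^\eps=\sigma_\alpha I(\eps)^{\alpha-2}Lu^\eps+\eps^{-2}f(u^\eps),\qquad u^\eps(0,\cdot)=p,
\end{equation}
with $\alpha\in(1,2)$ and $\sigma_\alpha=(\frac{2-\alpha}\alpha)^{\alpha/2}\Gamma(1-\frac\alpha2)$. Comparing coefficients gives
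\begin{equation}\label{eq:clock}
u^\eps(t,x)=u_\delta(\Theta t,x),\qquad \delta=\big(\sigma_\alpha I(\eps)^{\alpha-2}\eps^2\big)^{1/\alpha},\qquad \Theta=\frac{\delta^2}{\eps^2}=\sigma_\alpha^{2/\alpha}\Big(\frac{\eps}{I(\eps)}\Big)^{\frac{2(2-\alpha)}{\alpha}}.
\end{equation}

\begin{corollary}\label{cor:BEL}
Let $\alpha\in(1,2)$, suppose that Assumptions~\ref{ass} hold, and let $I$ be any positive function for which $\delta\to0$ as $\eps\to0$. For small $\eps$ and $8\eps^2|\log\delta|\le t\le T/\Theta$, the conclusions of Theorem~\ref{thm:main} hold for $u^\eps(t,x)$, with distance $d(x,\Theta t)$ and width $C(\beta+\lambda\Theta t)$. In particular:
\begin{enumerate}[(1)]
\item if $I(\eps)=\eps$, the limit is motion with velocity $\sigma_\alpha^{2/\alpha}\mu H$;
\item if $I(\eps)\to0$ and $\eps/I(\eps)\to0$, as assumed in \cite{BEL}, then $u^\eps(t,x)\to\one_{\{d(x,0)>0\}}$ for every $t>0$ and $x\notin\Gamma_0$.
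\end{enumerate}
\end{corollary}

This is immediate from Theorem~\ref{thm:main} and \eqref{eq:clock}. For (2), note that $\Theta\to0$ and $|\log\delta|=O(|\log\eps|)$.

In the Brownian case, the thickness of the interface and the error in its position are both of the order of the dispersal length \cite{AHM}. Under stable dispersal the two are different. For smooth data and $\alpha>1$ we can compute the displacement accurately enough to see the true thickness. Parametrise the limiting flow by $X(y,t)$, $y\in\Gamma_0$, with $\partial_tX=-\mu H\nu$, where $\nu$ is the outward normal. Write $\mathrm{II}$ for the second fundamental form.

\begin{theorem}\label{thm:smooth}
Let $\alpha\in(1,2)$ and $J=\lceil1/(\alpha-1)\rceil-1$. In addition to Assumptions~\ref{ass}, suppose that $\Gamma_0$ is $C^\infty$ and $p\in C_b^2(\RR^n)$. There are smooth functions $h_1,\dots,h_J$ on $\Gamma_0\times[0,T]$, independent of $\delta$ and $p$ and vanishing at $t=0$, with the following property. Let $d^\delta$ be the signed distance to
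\[
\Gamma^\delta_t=\Big\{X(y,t)+\sum_{j=1}^J\delta^{j(\alpha-1)}h_j(y,t)\,\nu(y,t):y\in\Gamma_0\Big\}.
\]
Then Theorem~\ref{thm:main} holds with $d^\delta$ in place of $d$, and with \eqref{eq:width} replaced by $|d^\delta(x,t)|\ge C\delta$. The first coefficient solves
\begin{equation}\label{eq:h1}
\partial_th_1=\mu\big(\Delta_{\Gamma_t}h_1+|\mathrm{II}|^2h_1\big)-\cK/N.
\end{equation}
\end{theorem}

For these values of $\alpha$, spheres have $\cK<0$ (Lemma~\ref{lem:sphere}). So even for smooth data a spherical hybrid zone lags behind the mean curvature flow by a distance of order $\delta^{\alpha-1}$, which is much larger than its thickness.

Finally, if no rate is required, the geometric assumptions can be dropped. A family of closed sets $(A_t)_{t\ge0}$ is a \emph{weak set flow} if every smooth compact flow with velocity $\mu H$ that misses $A_t$ at its starting time misses $A_t$ for as long as it exists. The \emph{level set flow} $\mathcal F_t(A)$ of a closed set $A$ is the largest weak set flow starting from $A$ \cite[Section~10]{Ilm}.

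\begin{theorem}\label{thm:level}
Let $\alpha\in[1,2)$, let $p:\RR^n\to[0,1]$ be continuous, and let $t>0$. If $x\notin\mathcal F_t(\{p\ge\frac12\})$, then $u_\delta\to0$ uniformly near $(t,x)$. If $x\notin\mathcal F_t(\{p\le\frac12\})$, then $u_\delta\to1$ uniformly near $(t,x)$.
\end{theorem}

\begin{remark}
For equation \eqref{eq:AC}, Theorem~\ref{thm:level} makes the result of \cite{IS} unconditional and extends it to unprepared data. We do not prove that the thickness is of order $\delta$ when $p$ is rough or $\alpha\le1$, and we obtain no rate after singularities appear.
\end{remark}

\section{Majority voting in one dimension}\label{sec:one}

From now on $\delta$ is small, and $c,C$ denote positive constants that do not depend on $\delta$ and may change from line to line. We write $\jx=(1+\xi^2)^{1/2}$. If $\alpha>1$, put $\theta=2-\alpha$. If $\alpha\le1$, fix $\theta\in(\frac\alpha{1+\alpha},\alpha)$. Set $\zeta_0=\delta^{\alpha+\theta}/\eta$. Then
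\begin{equation}\label{eq:orders}
\theta<\alpha\wedge1,\qquad \delta\vee\delta^\alpha\le\eta\le\zeta_0=o(\beta),\qquad t_\delta=o(\delta),
\end{equation}
and $\zeta_0=\delta$ when $\alpha>1$.

\subsection{A probabilistic dual}

Let $Y$ be the stable process with generator $\delta^\alpha L$. Consider particles that move as independent copies of $Y$ and split into three at rate one. At time $\tau$, a particle at $y$ votes $1$ with probability $p(y)$, and each ancestor adopts the majority vote of its children. Let $\bar u(\tau,x)$ be the probability that an initial particle at $x$ votes $1$. Then $\bar u(\tau,x)=u_\delta(\delta\eta\tau,x)$ \cite{EFP,BEL}. Indeed, the majority function is $g(q)=3q^2-2q^3=q+f(q)$, so conditioning on the first split gives the case $m=1$ of
\begin{equation}\label{eq:mild}
\bar u(\tau,x)=e^{-m\tau}\EE_x[p(Y_\tau)]+\int_0^\tau e^{-ms}\,\EE_x\big[(f(\bar u)+m\bar u)(\tau-s,Y_s)\big]ds.
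\end{equation}
This is the mild form of \eqref{eq:AC}, and it is what we mean by a solution. It holds for every $m\in\RR$, and it may be restarted at any time. Note that $1-u_\delta$ solves the same equation.

Put $\cN U=\delta\eta\,\partial_tU-\delta^\alpha LU-f(U)$. Suppose that $U$, $\partial_tU$, $\nabla U$ and $D^2U$ are bounded and continuous, and that $\cN U\ge0$. Then $U\ge u_\delta$ at one time implies $U\ge u_\delta$ at later times. To see this, choose $m$ so that $f(z)+mz$ increases on an interval containing the ranges of both functions. Dynkin's formula gives \eqref{eq:mild} as an inequality for $U$, and Gr\"onwall's lemma applies to $\sup(u_\delta-U)^+$. Subsolutions are treated in the same way.

The transition density of $Y$ is comparable to $(\tau\delta^\alpha)^{-n/\alpha}\wedge\tau\delta^\alpha|x-y|^{-n-\alpha}$ \cite{BG}. Hence
\begin{align}
\PP_x[|Y_\tau-x|\ge r]&\le C\tau(\delta/r)^\alpha,\label{eq:up}\\
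\PP_x[Y_\tau\in A]&\ge c\,\tau(\delta/r)^\alpha r^{-n}|A|\qquad\text{if }A\subset B(x,3r)\text{ and }\tau\delta^\alpha\le r^\alpha.\label{eq:low}
\end{align}

\subsection{Remarks on the scaling}\label{sec:scaling}

The main theorem of \cite{BEL} (we refer to the arXiv version) concerns functions $I$ such that
\begin{equation}\label{eq:adm}
I|\log\eps|^k\to0\ \text{ for all }k,\qquad \eps^2I^{-2}|\log\eps|\to0,\qquad I^{2\alpha}\eps^{-2}|\log\eps|^\alpha\to0.
\end{equation}
It asserts that the solution of \eqref{eq:BEL} is within $O(\eps^2I^{-2}+I^2\eps^{-2/\alpha}|\log\eps|+I^{\alpha-1})$ of $0$ or $1$ at distance more than $CI|\log\eps|$ from a mean curvature flow $\Gamma_t$. This flow does not depend on $I$ or $\eps$.

Corollary~\ref{cor:BEL}(2) contradicts this assertion, but there is also a direct argument. If $I$ satisfies \eqref{eq:adm}, so does $\tilde I(\eps)=4^{-1/(2-\alpha)}I(2\eps)$. The corresponding solutions are related by
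\[ \tilde u^\eps(t,x)=u^{2\eps}(4t,x). \]
Applying the assertion to both sides gives $\Gamma_t=\Gamma_{4t}$ for all small $t$. This is impossible, because mean curvature flow strictly decreases the area of a closed hypersurface.

The proof in \cite{BEL} breaks down in two applications of Gr\"onwall's inequality. They occur in the comparison of the biased and symmetric voting systems, and in the comparison of the shifted and unshifted motions. In each case a bound of order $b$ is deduced from an inequality of the type
\[ y(t)\le b+\tfrac32\int_0^t\eps^{-2}e^{-(t-s)/\eps^2}y(s)\,ds. \]
However, equality holds here for $y(t)=b(3e^{t/(2\eps^2)}-2)$.

\subsection{The stationary profile}\label{sec:profile}

The profile $\phi$ exists, is unique, and satisfies
\begin{equation}\label{eq:phi}
|\phi(\xi)-\one_{\{\xi>0\}}|\le C\jx^{-\alpha},\qquad \phi'>0,\qquad \phi'(\xi)+|\phi''(\xi)|\le C\jx^{-1-\alpha};
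\end{equation}
see \cite{CaSi,PSV} and the summary in \cite[Lemma~2.1]{PV1}. Let $G$ be the kernel of $(1-L)^{-1}$ on $\RR$. It is a positive, even probability density, and
\begin{equation}\label{eq:fixed}
\phi=G*g(\phi),\qquad \phi'=G*(V\phi'),\qquad\text{where }V=g'(\phi)=1+f'(\phi)=6\phi(1-\phi).
\end{equation}
Convolution with $G$ gains $\alpha$ derivatives in the H\"older--Zygmund scale, so all derivatives of $\phi$ are bounded. Also $0<V\le C\jx^{-\alpha}$.

We need correctors for right-hand sides that do not decay. Write $\mathcal L\psi=L\psi+f'(\phi)\psi$.

\begin{lemma}\label{lem:corrector}
For every $h\in C_b^2(\RR)$ there is $\psi\in C_b^2(\RR)$ with $\|\psi\|_{C^2}\le C\|h\|_{C^2}$ and
\[ \mathcal L\psi+h=\frac{\int h\phi'}{N}\,\phi'. \]
\end{lemma}

\begin{proof}
Subtracting a multiple of $\phi'$ from $h$, we may assume that $\int h\phi'=0$. We must then solve $(1-\mathcal T)\psi=G*h$, where $\mathcal T\psi=G*(V\psi)$.

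The operator $\mathcal T$ is compact on $C_b^2$. Indeed, for $\psi$ in the unit ball and $j\le2$, the functions $(V\psi)^{(j)}$ are dominated by one bounded function vanishing at infinity. Their convolutions with $G\in L^1$ are therefore equicontinuous and vanish uniformly at infinity.

Let $\ell(\psi)=\int V\phi'\psi$. By \eqref{eq:fixed}, $\ell(\mathcal T\psi)=\ell(\psi)$ for every bounded $\psi$. If $\psi=\mathcal T\psi$, then $|\psi|\le\mathcal T|\psi|$, and applying $\ell$ shows that equality holds. Since $G>0$, the function $\psi$ does not change sign. So $\ell$ is injective on the kernel of $1-\mathcal T$, which has dimension at most one. By the Fredholm alternative, the range of $1-\mathcal T$ has codimension at most one. It is contained in $\ker\ell$, and so it equals $\ker\ell$. Finally $\ell(G*h)=\int h\phi'=0$, and the open mapping theorem gives the bound.
\end{proof}

\subsection{Comparing one-dimensional and $n$-dimensional processes}

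\begin{definition}\label{def:regular}
Consider a family of open sets $\Omega_t$, not necessarily bounded, with compact boundaries $\Gamma_t$ and signed distance $d$. It is \emph{regular}, with constants $c_0\in(0,\frac1{10}]$ and $M$, if each $\Gamma_t$ has area at most $M$ and, on $\{|d|\le4c_0\}$,
\begin{enumerate}[(1)]
\item $D^2d$, $D^3d$, $\partial_td$ and $\nabla\partial_td$ are continuous and bounded by $M$;
\item $\Delta d$ is $\frac12$-H\"older in $t$ with constant $M$.
\end{enumerate}
For $|d(x,t)|\le2c_0$, let $\cR(x,t)$ be the quantity \eqref{eq:R} for the level set of $d(\cdot,t)$ through $x$. The family is \emph{strongly regular} if, in addition, $\cR$ is $M$-Lipschitz in $(x,t)$ on $\{|d|\le 2c_0\}$.
\end{definition}

The flow in Assumptions~\ref{ass} is regular. By Lemma~\ref{lem:smooth}, a $C^\infty$ family is strongly regular. Its constants are locally uniform in any further parameter on which it depends smoothly.

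Fix a regular family. Let $\bar d$ be the composition of $d$ with a smooth, odd, nondecreasing, $1$-Lipschitz function that is the identity on $[-3c_0,3c_0]$ and constant on $[4c_0,\infty)$. For the rest of this section we fix $t$, omit it from the notation, and fix $x$ with $|d(x)|\le2c_0$.

The signed distance of a Brownian motion from $\Gamma$ is locally a one-dimensional Brownian motion with drift $\Delta d$. This is the observation behind the coupling in \cite{EFP}, and we need a quantitative form of it. For $\varphi:\RR\to\RR$, put
\[
E_s\varphi=P_s[\varphi\circ\bar d\,](x)-P_s\varphi(d(x))-\one_{\{s\le1\}}\,s\,\Delta d(x)\,(P_s\varphi)'(d(x)).
\]

\begin{lemma}\label{lem:heat}
Let $\kappa\in[0,1)$. Suppose that $\varphi$ is bounded, has at most one discontinuity, and satisfies $|\varphi(r)|\le|r-d(x)|^{-\kappa}$. Then $|E_s\varphi|\le C(s\wedge1)^{1-\kappa/2}$ for all $s>0$.
\end{lemma}

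\begin{proof}
The functions $\varphi_\sigma=P_\sigma\varphi$ satisfy $\|\varphi_\sigma^{(j)}\|_\infty\le C\sigma^{-(j+\kappa)/2}$ for $j\le2$. By the coarea formula, $\varphi\circ\bar d$ is the sum of a function in $L^1$ and a function in $L^\infty$, both of norm at most $C$. These two facts settle the case $s>1$.

Let $s\le1$. Choose a smooth cutoff $\chi$ supported in $B(x,c_0)$ and equal to one on $B(x,c_0/2)$. Outside $B(0,c_0/2)$, the heat kernel has $L^1$ and $L^\infty$ norms at most $Cs$. Hence
\[ \big|P_s[(1-\chi)\,\varphi\circ\bar d\,](x)\big|\le Cs. \]
Put $v(\sigma,y)=\chi(y)\,\varphi_\sigma\big(d(y)+\sigma\Delta d(x)\big)$. Since $|\nabla d|=1$ on the support of $\chi$,
\[
(\partial_\sigma-\Delta_y)v=\chi\,\big(\Delta d(x)-\Delta d(y)\big)\varphi_\sigma'-2\nabla\chi\cdot\nabla d\;\varphi_\sigma'-\varphi_\sigma\Delta\chi.
\]
This is bounded by $C|y-x|\sigma^{-(1+\kappa)/2}$. Duhamel's formula gives
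\[
\big|P_s[\chi\,\varphi\circ\bar d\,](x)-v(s,x)\big|\le C\int_0^s(s-\sigma)^{1/2}\sigma^{-(1+\kappa)/2}d\sigma\le Cs^{1-\kappa/2}.
\]
By Taylor's theorem, $v(s,x)=\varphi_s(d(x))+s\Delta d(x)\varphi_s'(d(x))+O(s^{1-\kappa/2})$, and the lemma follows.
\end{proof}

Taking $\kappa=0$ and $\varphi=\one_{(0,\infty)}$ proves \eqref{eq:content}. We now pass to the stable process by subordination. For $\psi\in C_b^1(\RR)$, define
\[ \cA\psi=c_\alpha\,\delta\int_0^{\delta^{-2}}\sigma^{-\alpha/2}(P_\sigma\psi)'\,d\sigma. \]
Since $|(P_\sigma\psi)'|\le C(1+\sigma)^{-1/2}\|\psi\|_{C^1}$ and $\cA$ commutes with differentiation,
\begin{equation}\label{eq:A}
\|\cA\psi\|_\infty\le C\eta\|\psi\|_{C^1},\qquad \|\cA\phi\|_{C^2}\le C\eta.
\end{equation}

\begin{proposition}\label{prop:expansion}
Let $0\le b\le c_0/2$ and $\xi=(\bar d+b)/\delta$. For $\psi\in C_b^2(\RR)$ we have, at the point $x$,
\begin{equation}\label{eq:expansion}
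\delta^\alpha L[\psi(\xi)]=(L\psi)(\xi)+\Delta d\;(\cA\psi)(\xi)+\delta^\alpha\mathcal E,\qquad|\mathcal E|\le C\|\psi\|_\infty.
\end{equation}
Moreover $|\cR(x)|\le C$, and if $\psi=\phi$ then $|\mathcal E-\cR(x)|\le C\delta^\theta\jx^\theta$.
\end{proposition}

\begin{proof}
Write $\mathcal E[\varphi]=c_\alpha\int_0^\infty E_s\varphi\;s^{-1-\alpha/2}ds$. By \eqref{eq:sub} and the substitution $s=\delta^2\sigma$, identity \eqref{eq:expansion} holds with $\mathcal E=\mathcal E[\psi((\cdot+b)/\delta)]$. By \eqref{eq:R}, $\cR(x)=\mathcal E[\one_{(d(x),\infty)}]$. Lemma~\ref{lem:heat} with $\kappa=0$ bounds both quantities.

For the last claim, let $\varphi(r)=\phi((r+b)/\delta)-\one_{\{r>d(x)\}}$ and $l=|d(x)+b|+\delta\le1$. If $|r-d(x)|\ge2l$, then $r+b$ has the sign of $r-d(x)$ and at least half its modulus. So \eqref{eq:phi} gives $|\varphi(r)|\le Cl^\kappa|r-d(x)|^{-\kappa}$ for all $r$ and all $\kappa\in[0,\alpha]$.

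If $\alpha\le1$, Lemma~\ref{lem:heat} with $\kappa=\theta$ gives $|\mathcal E[\varphi]|\le Cl^\theta$. If $\alpha>1$, we use it with $\kappa=0$ for $s\le l^2$ and with a fixed $\kappa\in(2-\alpha,1)$ for $s>l^2$. This gives
\[
|\mathcal E[\varphi]|\le C\int_0^{l^2}s^{-\alpha/2}ds+Cl^\kappa\int_{l^2}^1s^{-(\alpha+\kappa)/2}ds+Cl^\kappa\le Cl^{2-\alpha}=Cl^\theta.
\]
Since $l\le2\delta\jx$, the proof is complete.
\end{proof}

\section{Majority voting in dimension $n\ge2$}\label{sec:multi}

We first compute the velocity of the interface at a fixed small $\delta$. We then treat generation and propagation in turn, and deduce the theorems. The proof of one technical lemma is postponed to Section~\ref{sec:barrier}.

\subsection{Velocity of the interface}

Testing \eqref{eq:expansion} against $\phi'$ suggests the velocity
\[ \cV_\delta=\frac{m_\delta H+\delta^\alpha\cR}{N\eta},\qquad m_\delta=\int_\RR\phi'\,\cA\phi=O(\eta). \]

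\begin{lemma}\label{lem:velocity}
On a regular family, $\cV_\delta=\cV+\lambda\cW+O(\zeta_0)$, where
\[
N\cW=\begin{cases}\cK,&\alpha>1,\\ \cK+A_1H,&\alpha=1,\\ A_\alpha H,&\frac12<\alpha<1,\\ 0,&\alpha\le\frac12.\end{cases}
\]
The constants $A_\alpha$ depend only on $\alpha$, and $A_\alpha<0$ for $\frac12<\alpha<1$.
\end{lemma}

\begin{proof}
Let $Z$ be the difference of two independent variables with density $\phi'$. Then
\[
m_\delta=c_\alpha\delta\int_0^{\delta^{-2}}\sigma^{-\alpha/2}j(\sigma)\,d\sigma,\qquad j(\sigma)=\int\phi'\,P_\sigma\phi'=\frac{\EE[e^{-Z^2/(4\sigma)}]}{\sqrt{4\pi\sigma}}\le N.
\]
Put $D(\sigma)=(4\pi\sigma)^{-1/2}-j(\sigma)$. Since $\PP[|Z|>r]\le Cr^{-\alpha}$, we have
\[ 0<D(\sigma)\le C\sigma^{-1/2}(1\wedge\sigma^{-\alpha/2}). \]

If $\alpha>1$, Plancherel's theorem gives $c_\alpha\int_0^\infty\sigma^{-\alpha/2}j=N\mu$. Subtracting the integral over $(\delta^{-2},\infty)$ gives $m_\delta=N\mu\delta+B_\alpha\delta^\alpha+O(\delta^{2\alpha})$.

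If $\alpha=1$, splitting the integral at $\sigma=1$ gives $m_\delta=\frac1{2\pi}\delta|\log\delta|+A_1\delta+O(\delta^2)$.

If $\alpha<1$, then $m_\delta=B_\alpha\delta^\alpha-c_\alpha\delta\int_0^{\delta^{-2}}\sigma^{-\alpha/2}D$. For $\alpha\le\frac12$ the last term is $O(\delta^{2\alpha}|\log\delta|)$. For $\alpha>\frac12$ it is $A_\alpha\delta+O(\delta^{2\alpha})$, with $A_\alpha=-c_\alpha\int_0^\infty\sigma^{-\alpha/2}D<0$.

In every case the error in $m_\delta$ is $O(\delta^{\alpha+\theta})=O(\eta\zeta_0)$. The lemma follows from $\cK=\cR+B_\alpha H$.
\end{proof}

\subsection{Generation of the interface}

In this section $w$ denotes either of the functions $\pm(2\bar u-1)$. It takes values in $[-1,1]$ and solves
\[ \partial_\tau w=\delta^\alpha Lw+F(w),\qquad F(w)=\tfrac12w(1-w^2). \]
Note that $F'\le\frac12$ on $\RR$. Let $S(z)=z/\sqrt{1+z^2}$, so that $S(he^{\tau/2})$ solves $\dot z=F(z)$ for every $h$.

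\begin{lemma}\label{lem:ball}
If $w(0,\cdot)\ge h\ge0$ on $B(x,r)$, then for all $\tau\ge0$,
\[ w(\tau,x)\ge S(he^{\tau/2})-C(\delta/r)^\alpha e^{\tau/2}, \]
where $C$ depends only on $n$ and $\alpha$.
\end{lemma}

\begin{proof}
Let $Q_0(\tau,y)=2S(e^{\tau/2}|y-x|^2/r^2)$. Then $\partial_\tau Q_0=2F(Q_0/2)\ge F(Q_0)$. Since $y\mapsto S(|y|^2)$ belongs to $C_b^2$, scaling gives $|\delta^\alpha LQ_0|\le C_1(\delta/r)^\alpha e^{\alpha\tau/4}$. Let
\[ \dot Q_1=\tfrac12Q_1+C_1(\delta/r)^\alpha e^{\alpha\tau/4},\qquad Q_1(0)=0. \]
As $\alpha<2$, we have $0\le Q_1(\tau)\le C(\delta/r)^\alpha e^{\tau/2}$. As $F'\le\frac12$, the sum $Q=Q_0+Q_1\ge0$ satisfies $\partial_\tau Q\ge\delta^\alpha LQ+F(Q)$. The identity
\[ F(z-2Q)-F(z)+2F(Q)=3Q(z-Q)^2 \]
now shows that $S(he^{\tau/2})-2Q$ is a subsolution. At time $0$ it is at most $h$ on $B(x,r)$ and at most $1-2\sqrt2<-1$ elsewhere. It therefore stays below $w$, and we evaluate it at $y=x$.
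\end{proof}

\begin{proposition}\label{prop:generation}
Suppose that Assumptions~\ref{ass} hold, and let $q>0$. There is $K$ such that, for small $\delta$, there is a time $t_1\le t_\delta/4$ with
\[ |u_\delta(t_1,x)-\one_{\{d(x,0)>0\}}|\le q\qquad\text{whenever}\quad|d(x,0)|\ge K\beta. \]
If $\alpha>1$ and $p\in C_b^2$, the same holds with $K\delta$ in place of $K\beta$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $d(x,0)>0$, with $w=2\bar u-1$. If $d(x,0)\ge K\beta$, Lemma~\ref{lem:ball} applies with $r=K\beta/2$ and $h=\gamma K\beta$. Choose $\tau\le2|\log\delta|$ with $e^{\tau/2}=1/\beta$. Since $\delta^\alpha=\beta^{1+\alpha}$, we obtain $w(\tau,x)\ge S(\gamma K)-CK^{-\alpha}$. This exceeds $1-2q$ when $K$ is large.

For the second claim we compare with the ordinary differential equation, as in \cite{Chen,AHM}. The solution of $\dot z=F(z)$ started at $z\in[-1,1]$ is
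\[ Z(\tau,z)=ze^{\tau/2}\big(1+z^2(e^\tau-1)\big)^{-1/2}. \]
It satisfies $|Z|\le1$, $|\partial_zZ|\le e^{\tau/2}$ and $|\partial_z^2Z|\le3e^\tau$. Put $w_0=2p-1$. The inequality $\|Lv\|_\infty\le C\|v\|_\infty^{1-\alpha/2}\|D^2v\|_\infty^{\alpha/2}$ gives $|L[Z(\tau,w_0)]|\le C_1e^{\alpha\tau/2}$. Hence $Z(\tau,w_0)-Q(\tau)$ is a subsolution if
\[ \dot Q=\tfrac12Q+C_1\delta^\alpha e^{\alpha\tau/2},\qquad Q(0)=0. \]
Since $\alpha>1$, we have $Q\le C(\delta e^{\tau/2})^\alpha$. Choose $e^{\tau/2}=K^{-1/2}/\delta$, where $K\ge1$. For $d(x,0)\ge K\delta$ we get $w(\tau,x)\ge S(2\gamma K^{1/2})-CK^{-\alpha/2}$, and we again take $K$ large.
\end{proof}

\subsection{Propagation of the interface}

Consider a regular family on $[t_0,T]$, where $t_0\ge0$, and a number $\zeta\le1$ such that
\begin{equation}\label{eq:speed}
\partial_td\ge\cV_\delta-\zeta\qquad\text{on }\Gamma_t,\quad t_0\le t\le T.
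\end{equation}
We assume that one of the following holds:
\begin{enumerate}[(i)]
\item the family is strongly regular and $\zeta\ge\zeta_0$;
\item $\alpha\ge1$ and $\zeta\ge\lambda$.
\end{enumerate}
In both cases $\zeta\ge\zeta_0\ge\eta$. The family may depend on $\delta$. The constants in the next two statements, and the required smallness of $\delta$, depend on it only through $c_0$, $M$ and $T$.

\begin{proposition}\label{prop:propagation}
There are $q_0,c,C>0$ with the following property. Let $b_0\ge\delta$ and $b_0+\zeta\le c$, and suppose that $u_\delta(t_0,x)\le q_0$ whenever $d(x,t_0)\le-b_0$. Then, for $t_0\le t\le T$,
\begin{equation}\label{eq:prop}
u_\delta(t,x)\le\phi\Big(\frac{d(x,t)+C(b_0+\zeta t)}\delta\Big)+C\eta+\frac18e^{-(t-t_0)/(4\delta\eta)}.
\end{equation}
In particular, after increasing $C$, we have $u_\delta(t,x)\le\frac14$ whenever $d(x,t)\le-C(b_0+\zeta t)$.
\end{proposition}

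Exchanging the two sides of $\Gamma_t$ changes the signs of $d$, $H$ and $\cR$. So the proposition, applied to $1-u_\delta$, gives the corresponding lower bound when $\partial_td\le\cV_\delta+\zeta$. Its proof rests on the following barrier.

\begin{lemma}\label{lem:barrier}
There are $K\ge1$ and $C$ with the following property. Let $b$ and $q$ be $C^1$ functions of $t$ with $0\le b\le c_0/2$, $b'\ge0$ and $0\le q\le1$, and put $\xi=(\bar d+b)/\delta$. Then there is a function $\Psi$ with $|\Psi|\le C\eta$ such that $U=\phi(\xi)+\Psi+q$ has the regularity required for comparison, and
\[
\cN U\ge\eta\,\phi'(\xi)(b'-Kb)+\delta\eta\,q'+(1-V(\xi))\,q-Kq^2-K\eta^2b'-K\eta\zeta.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:propagation}]
Put $q_0=1/(16K)$. Choose $\xi_0$ with $\phi(\xi_0)=1-q_0$, and choose $K_1$ with $V\le\frac14+K_1\phi'$ on $\RR$. Define
\[
q(t)=2q_0e^{-(t-t_0)/(4\delta\eta)}+16K^2\eta\zeta,\qquad b'=Kb+\frac{K_1q}\eta,\qquad b(t_0)=b_0+\xi_0\delta.
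\]
Then $b(t)\le C(b_0+\zeta t)\le c_0/2$ if $c$ is small. Also $\delta\eta q'\ge-q/4$, and $Kq\le\frac14$ for small $\delta$. By Lemma~\ref{lem:barrier} and $\eta\le\zeta$,
\[
\cN U\ge\tfrac14q-KK_1\eta q-K^2\eta^2b-K\eta\zeta\ge\tfrac18q-2K^2\eta\zeta\ge0.
\]
At time $t_0$ we have $U\ge\phi(\xi)+q_0$. This is at least $q_0$ everywhere, and at least $1$ where $d>-b_0$. Hence $U\ge u_\delta$ at time $t_0$, and so on $[t_0,T]$. By \eqref{eq:phi}, replacing $\bar d$ by $d$ changes $\phi(\xi)$ by at most $C\delta^\alpha\le C\eta$. This proves \eqref{eq:prop}.
\end{proof}

Once the interface has been located, the behaviour away from it follows from the dual.

\begin{lemma}\label{lem:tails}
Consider a regular family on $[0,T]$ and a nondecreasing function $r:[0,T]\to[\delta,c_0/4]$. Suppose that $|u_\delta-\one_{\{d>0\}}|\le\frac14$ whenever $t_\delta/4\le t\le T$ and $|d(x,t)|\ge r(t)$. Then (1) and (2) of Theorem~\ref{thm:main} hold whenever $t_\delta\le t\le T$ and $|d(x,t)|\ge8r(t)$.
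\end{lemma}

\begin{proof}
We may assume that $d(x,t)<0$. Put $D=|d(x,t)|\wedge1$. During $[t-\frac34t_\delta,t]$ the hypersurface moves by at most $Mt_\delta\le\delta$, so $u_\delta\le\frac14$ on $B(x,D/2)$ throughout this interval. The function $f(z)+\frac38z$ is nonpositive on $[0,\frac14]$ and at most one on $[0,1]$. Restart \eqref{eq:mild} at time $t-\frac34t_\delta$, with $m=\frac38$ and $\tau=6|\log\delta|$. By \eqref{eq:up},
\[
u_\delta(t,x)\le\delta^{9/4}+\int_0^\infty e^{-3s/8}\,\PP_x[|Y_s-x|\ge D/2]\,ds\le C(\delta/D)^\alpha.
\]

Now suppose that $|d(x,t)|\le1$. Take the exterior ball of radius $D\wedge c_0$ tangent to $\Gamma_t$ at a point nearest to $x$, and let $A$ be the concentric ball of half the radius. Then $A\subset B(x,3D)$ and $d(\cdot,t)\ge2r(t)$ on $A$. Hence $u_\delta(t-\delta\eta,\cdot)\ge\frac34$ on $A$. Since $g\ge0$ on $[0,1]$, equation \eqref{eq:mild} with $m=\tau=1$ and \eqref{eq:low} give
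\[ u_\delta(t,x)\ge\tfrac34e^{-1}\,\PP_x[Y_1\in A]\ge c(\delta/D)^\alpha.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:velocity}, the limiting flow satisfies $|\partial_td-\cV_\delta|\le\zeta$ on $\Gamma_t$, with $\zeta=C(\lambda+\zeta_0)$. We are in case (i) if $\alpha<1$ and in case (ii) otherwise. Apply Proposition~\ref{prop:generation} with $q=q_0$. Since $d(\cdot,t_1)-d(\cdot,0)=o(\delta)$, Proposition~\ref{prop:propagation} applies on both sides of the flow, with $t_0=t_1$ and $b_0=C\beta$. As $\zeta_0=o(\beta)$, the hypothesis of Lemma~\ref{lem:tails} holds with $r(t)=C(\beta+\lambda t)$.
\end{proof}

\subsection{Optimality of the width}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Centre the ball at the origin, and let $R(t)$ be its radius under the limiting flow. Spheres with radii in $[R(T)/2,2R(0)]$ that move with velocity $\cV_\delta$ are strongly regular, uniformly in $\delta$. Let $q_0$ be the corresponding constant from Proposition~\ref{prop:propagation}.

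\emph{Step 1: the initial displacement.} Let $w=1-2\bar u$. Its initial value has positive part $\one_{\Omega_0}$ and negative part $w_0^-=d(\cdot,0)^+\wedge1$. We use the mild equation with $m=0$ and the inequality $F(w)\ge-\frac12w^-$. Iteration gives $w^-(\tau,x)\le e^{\tau/2}\EE_x[w_0^-(Y_\tau)]$, and substituting this back gives
\[ w(\tau,x)\ge\PP_x[Y_\tau\in\Omega_0]-e^{\tau/2}\,\EE_x[w_0^-(Y_\tau)]. \]
Let $\tau_0\ge1$ and $c_1>0$ be constants, to be chosen in this order, and put $\varrho=c_1\beta$. Suppose that $d(x,0)\le\varrho$. By \eqref{eq:low},
\[ \PP_x[Y_{\tau_0}\in\Omega_0]\ge2h,\qquad h:=c_2\tau_0(\delta/\varrho)^\alpha=c_2\tau_0c_1^{-\alpha}\beta, \]
where $c_2$ depends only on $n$ and $\alpha$. By \eqref{eq:up},
\[ \EE_x[w_0^-(Y_{\tau_0})]\le\varrho+\EE_x[|Y_{\tau_0}-x|\wedge1]\le c_1\beta+C\tau_0\eta. \]
Recall that $\eta=o(\beta)$. Given $\tau_0$, we can therefore choose $c_1$ so that $w(\tau_0,\cdot)\ge h$ on $\{d(\cdot,0)\le\varrho\}$ for small $\delta$.

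Now apply Lemma~\ref{lem:ball} from time $\tau_0$, with $r=\varrho/2$ and with $\tau$ defined by $he^{\tau/2}=\sqrt{\tau_0}$. For $d(x,0)\le\varrho/2$ it gives
\[ w(\tau_0+\tau,x)\ge S(\sqrt{\tau_0})-C/\sqrt{\tau_0}, \]
with $C$ depending only on $n$ and $\alpha$. Fix $\tau_0$ so that the right side exceeds $1-2q_0$. We have $\tau_0+\tau=\frac{2\alpha}{1+\alpha}|\log\delta|+O(1)$. Thus, at some time $t_1\le t_\delta$,
\begin{equation}\label{eq:shift}
u_\delta(t_1,x)\le q_0\qquad\text{for }|x|\le R(0)+\varrho/2.
\end{equation}

\emph{Step 2: the motion.} Regard $\cV$, $\cW$ and $\cV_\delta$ as functions of the radius, and solve
\[ R_\delta'=-\cV_\delta(R_\delta),\qquad R_\delta(0)=R(0)+\varrho/4. \]
By Lemma~\ref{lem:velocity}, as long as $R_\delta\in[R(T)/2,2R(0)]$, the difference $z=R_\delta-R$ satisfies
\[ z'=c(t)z-\lambda\cW(R_\delta)+O(\zeta_0) \]
with a bounded function $c(t)$. So $z\to0$ uniformly, and $R_\delta$ stays in this interval up to time $T$.

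If $\alpha>\frac12$, then $\cW\le-c<0$ on the interval, by Lemmas~\ref{lem:velocity} and~\ref{lem:sphere}. This is where we need $R(0)$ to be small when $\alpha=1$. If $\alpha\le\frac12$, then $\cW=0$ and $\lambda\le\beta$. In either case $z(t)\ge c(\beta+\lambda t)-C\zeta_0$.

For small $\delta$ we have $R_\delta(t_1)\le R(0)+\varrho/2$. By \eqref{eq:shift}, Proposition~\ref{prop:propagation} applies to the balls of radius $R_\delta(t)$, with $t_0=t_1$, $b_0=\delta$ and $\zeta=\zeta_0$. Hence $u_\delta(t,x)\le\frac14$ for $|x|\le R(t)+z(t)-C\zeta_0$. Since $\zeta_0=o(\beta)$, the theorem follows.
\end{proof}

\subsection{Thickness of the interface}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Here $\lambda=\delta^{\alpha-1}$ and $\cV_\delta=\mu H+\lambda\cK/N+O(\delta)$. We solve this law of motion approximately. For a smooth function $h$ that is small in $C^1$, let $\mathcal G(h,\lambda)$ be the value of
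\[ \text{inward normal velocity}-\mu H-\lambda\cK/N \]
on the hypersurfaces $X+h\nu$, regarded as a function of $(y,t)$. By Lemma~\ref{lem:smooth}, if $h$ depends smoothly on finitely many parameters, then $\mathcal G$ is jointly smooth in these parameters, $\lambda$, $y$ and $t$. We have $\mathcal G(0,\lambda)=-\lambda\cK/N$. The first variation formula for the mean curvature gives
\[ \partial_s\,\mathcal G(sh,0)\big|_{s=0}=-\mathcal Jh,\qquad \mathcal Jh:=\partial_th-\mu\big(\Delta_{\Gamma_t}h+|\mathrm{II}|^2h\big). \]

Suppose that $h^{(j)}=\sum_{i=1}^j\lambda^ih_i$ satisfies $\mathcal G(h^{(j)},\lambda)=O(\lambda^{j+1})$. This holds for $j=0$. By smoothness, $\mathcal G(h^{(j)},\lambda)=\lambda^{j+1}e_j+O(\lambda^{j+2})$ for a smooth function $e_j(y,t)$. Let $h_{j+1}$ be the smooth solution of the linear parabolic equation $\mathcal Jh_{j+1}=e_j$ on the closed manifold $\Gamma_0$, with zero initial value. Taylor's theorem in the variables $(s,\lambda)$ gives
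\[ \mathcal G(h^{(j)}+sh_{j+1},\lambda)=\mathcal G(h^{(j)},\lambda)-se_j+O(s^2+|s\lambda|). \]
Taking $s=\lambda^{j+1}$ completes the induction. Since $e_0=-\cK/N$, the function $h_1$ solves \eqref{eq:h1}.

By the choice of $J$ we have $\lambda^{J+1}\le\delta$. Hence $|\partial_td^\delta-\cV_\delta|\le C\delta$ on $\Gamma^\delta_t$. These families depend smoothly on $\lambda$, so they are strongly regular uniformly in $\delta$. Also $\Gamma_0^\delta=\Gamma_0$. Apply the second part of Proposition~\ref{prop:generation}, and then Proposition~\ref{prop:propagation} on both sides, with $b_0$ and $\zeta$ equal to $C\delta$. Lemma~\ref{lem:tails}, with $r(t)=C\delta$, finishes the proof.
\end{proof}

\subsection{Propagation past singularities}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
By symmetry it suffices to prove the first claim. Put $A_0=\{p\ge\frac12\}$. For $t>0$, let $A_t$ be the closed set of those $x$ for which $(t,x)$ has no neighbourhood on which $u_\delta\to0$ uniformly. We show that $(A_t)$ is a weak set flow. Maximality then gives $A_t\subset\mathcal F_t(A_0)$.

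Let $(\Sigma_t)_{t_0\le t\le t_1}$ be a smooth compact flow with $\Sigma_{t_0}\cap A_{t_0}=\emptyset$. We may assume that it is connected. For small $r$, the closed $r$-neighbourhood of $\Sigma_{t_0}$ misses $A_{t_0}$. By continuous dependence on initial data, we may also assume that its two boundary components have smooth flows up to some time $T>t_1$. Let $\Omega_t$ be the open region between them. The avoidance principle gives $\Sigma_t\subset\Omega_t$. By Lemma~\ref{lem:velocity}, the family $(\Omega_t)$ satisfies \eqref{eq:speed} with $\zeta=C\lambda$.

If $t_0>0$, compactness gives $u_\delta(t_0,\cdot)\le q_0$ on $\overline{\Omega}_{t_0}$ for small $\delta$. If $t_0=0$, then $p\le\frac12-h$ near $\overline\Omega_0$ for some $h>0$. In that case Lemma~\ref{lem:ball} provides a fixed $\tau$ such that $u_\delta(\delta\eta\tau,\cdot)\le q_0$ on a fixed neighbourhood of $\overline\Omega_0$ for small $\delta$, and we start at time $\delta\eta\tau$ instead. In both cases \eqref{eq:prop}, with $b_0=\delta$, shows that $u_\delta\to0$ locally uniformly on $\{(t,x):t_0<t<T,\ x\in\Omega_t\}$. Hence $\Sigma_t\cap A_t=\emptyset$ for $t_0\le t\le t_1$.
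\end{proof}

\subsection{Proof of Lemma \ref{lem:barrier}}\label{sec:barrier}

We use one corrector for each of the two curvature terms in \eqref{eq:expansion}. The remaining error grows away from the interface, and we absorb it with a multiple of $\jx^\theta$. No constant below depends on $b$ or $q$.

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
\emph{Step 1: the coefficients.} Let $\chi$ be a smooth cutoff equal to one on $[-c_0,c_0]$ and supported in $[-\frac32c_0,\frac32c_0]$. Extend $\chi(d)\Delta d$ to be constant in time beyond the ends of $[t_0,T]$. Let $k$ be its mollification at scale $\delta$ in space and $\delta^2$ in time. In case (i), obtain $\rho$ from $\chi(d)\cR$ in the same way. In case (ii), put $\rho=0$.

The functions being mollified are Lipschitz in $x$ and $\frac12$-H\"older in $t$. So $k$ and $\rho$ are supported in $\{|d|\le2c_0\}$, and
\begin{equation}\label{eq:k}
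|k|+|\nabla k|\le C,\qquad|D^2k|+|\partial_tk|\le C/\delta,
\end{equation}
with the same bounds for $\rho$. Moreover
\begin{equation}\label{eq:approx}
\eta\,|k-\Delta d|+\delta^\alpha|\rho-\cR|\le C\eta\zeta\qquad\text{on }\{|d|\le c_0\}.
\end{equation}
Here the mollification errors are $O(\delta)$, and in case (ii) we use $\delta^\alpha=\eta\lambda\le\eta\zeta$.

The function
\[ \Xi=\partial_t\bar d-\frac{m_\delta k+\delta^\alpha\rho}{N\eta} \]
is bounded and Lipschitz in $x$, uniformly in $\delta$. By \eqref{eq:speed} and \eqref{eq:approx}, $\Xi\ge-C\zeta$ on $\Gamma_t$. Hence $\Xi\ge-C\zeta-C|\bar d|$ everywhere. Since $|\bar d|\le b+\delta|\xi|$ and $\xi\phi'(\xi)$ is bounded,
\begin{equation}\label{eq:Xi}
\phi'(\xi)\,\Xi\ge-Cb\,\phi'(\xi)-C\zeta.
\end{equation}

\emph{Step 2: the profile.} We claim that, for some constant $K_0$ and all $(t,x)$,
\begin{equation}\label{eq:residual}
\big|\delta^\alpha L[\phi(\xi)]+f(\phi(\xi))-k\,(\cA\phi)(\xi)-\delta^\alpha\rho\big|\le K_0\delta^{\alpha+\theta}\jx^\theta+C\eta\zeta.
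\end{equation}
Where $|d|\le c_0$, this follows from Proposition~\ref{prop:expansion}, \eqref{eq:A} and \eqref{eq:approx}.

Where $|d|>c_0$, we have $\delta|\xi|\ge c_0/2$, so it is enough to show that each term on the left is $O(\delta^\alpha)$. This is clear for $f(\phi(\xi))$ and $\delta^\alpha\rho$. On $B(x,c_0/4)$, by \eqref{eq:phi}, the function $\phi(\xi)$ has gradient $O(\delta^\alpha)$ and Hessian $O(\delta^{\alpha-1})$. Using the first bound if $\alpha<1$ and the second if $\alpha\ge1$, we get $|L[\phi(\xi)](x)|\le C$. Finally, with $\varphi=\phi(\cdot/\delta)$,
\[ (\cA\phi)(\xi)=c_\alpha\delta^\alpha\int_0^1s^{-\alpha/2}(P_s\varphi')(\delta\xi)\,ds. \]
Both $\varphi'$ and the heat kernel are probability densities bounded by $C$ outside $[-c_0/4,c_0/4]$. So $(P_s\varphi')(\delta\xi)\le C$, and \eqref{eq:residual} is proved.

\emph{Step 3: the correctors.} By Lemma~\ref{lem:corrector} and \eqref{eq:A}, there are $\psi_1,\psi_2$ with $\|\psi_i\|_{C^2}\le C\eta$ and
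\begin{equation}\label{eq:psi}
\mathcal L\psi_1+\cA\phi=\frac{m_\delta}N\phi',\qquad\mathcal L\psi_2+\delta^\alpha=\frac{\delta^\alpha}N\phi'.
\end{equation}
Define
\[ \Psi=k\,\psi_1(\xi)+\rho\,\psi_2(\xi)+K_0\delta^{\alpha+\theta}\jx^\theta. \]
Since $\delta\jx\le C$, we have $|\Psi|\le C\eta$.

Write $v=\psi_1(\xi)$. The singular integral form of $L$ gives, for a constant $C_{n,\alpha}$,
\[
L(kv)-kLv=vLk+C_{n,\alpha}\int_{\RR^n}\frac{(k(x+z)-k(x))(v(x+z)-v(x))}{|z|^{n+\alpha}}\,dz.
\]
Put $\omega(z)=(|z|\wedge1)\big((|z|/\delta)\wedge1\big)$. By \eqref{eq:k}, the second differences of $k$ are at most $C\omega(z)$, and the numerator above is at most $C\eta\,\omega(z)$. Also $\delta^\alpha\int\omega(z)|z|^{-n-\alpha}dz\le C\eta$. Hence $\delta^\alpha L(kv)=k\,\delta^\alpha Lv+O(\eta^2)$. On the support of $k$ we may use \eqref{eq:expansion} and \eqref{eq:A}. The same argument applies to $\rho\,\psi_2(\xi)$, and we obtain
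\begin{equation}\label{eq:product}
\delta^\alpha L[k\,\psi_1(\xi)+\rho\,\psi_2(\xi)]=k\,(L\psi_1)(\xi)+\rho\,(L\psi_2)(\xi)+O(\eta^2).
\end{equation}

The second differences of $\jx^\theta$ in $x$ are at most $C\big((|z|/\delta)^2\wedge(|z|/\delta)^\theta\big)$. Since $\theta<\alpha$, it follows that $|\delta^\alpha L[\jx^\theta]|\le C$. For the same reason $V(\xi)\jx^\theta\le C$. As $f'(\phi)=V-1$,
\begin{equation}\label{eq:weight}
\delta^\alpha L[\jx^\theta]+f'(\phi(\xi))\jx^\theta\le-\jx^\theta+C.
\end{equation}

\emph{Step 4: conclusion.} By Taylor's theorem,
\[ f(U)\le f(\phi(\xi))+f'(\phi(\xi))(\Psi+q)+C(\eta^2+q^2). \]
Combine this with \eqref{eq:residual}--\eqref{eq:weight}. The two multiples of $\jx^\theta$ cancel, and $\eta^2\le\delta^{\alpha+\theta}\le\eta\zeta$ by \eqref{eq:orders}. Therefore
\[
\delta^\alpha LU+f(U)\le\frac{m_\delta k+\delta^\alpha\rho}N\,\phi'(\xi)-(1-V(\xi))\,q+Cq^2+C\eta\zeta.
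\]
The derivative of $\Psi$ with respect to $\xi$ is $O(\eta)$. Together with \eqref{eq:k}, this gives
\[
\delta\eta\,\partial_tU\ge\eta\,\phi'(\xi)(\partial_t\bar d+b')+\delta\eta\,q'-C\eta^2(1+b').
\]
Subtracting the first inequality from the second and using \eqref{eq:Xi} proves the lemma.
\end{proof}

\appendix
\section{Appendix}

We prove the two properties of the nonlocal curvature that were used above.

\subsection{Smooth dependence on the hypersurface}

\begin{lemma}\label{lem:smooth}
Let $\Gamma_z$ be a compact $C^\infty$ hypersurface and $x_z\in\Gamma_z$, both depending smoothly on a finite-dimensional parameter $z$. Then the values of $\cR$ and $\cK$ at $x_z$ are smooth functions of $z$.
\end{lemma}

\begin{proof}
The claim is local in $z$, and it suffices to treat $\cR$. Translate so that $x_z=0$, and let $E_z$ be the side of $\Gamma_z$ on which $d>0$. After a fixed rotation, $E_z$ agrees in a ball $B(0,2r)$ with $\tilde E_z=\{y_n>v(y',z)\}$, where $v$ is smooth, compactly supported in $y'$, and $v(0,z)=0$. Each of $E_z$ and $\tilde E_z$ is the image of a fixed set under diffeomorphisms that depend smoothly on $z$ and equal the identity outside a compact set. Changing variables by these maps shows that $P_s\one_{E_z}(0)$ has $z$-derivatives bounded uniformly for $s\ge1$.

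Let $s\le1$. In $P_s(\one_{E_z}-\one_{\tilde E_z})(0)$ we may multiply the heat kernel by a smooth cutoff that vanishes on $B(0,r)$ and equals one outside $B(0,2r)$. The same changes of variables then show that this difference and all its $z$-derivatives are $O(s)$.

Let $\sigma=\sqrt{2s}$, let $Z$ be a standard normal vector in $\RR^{n-1}$, and let $\Phi$ be the standard normal distribution function. Then
\[
P_s\one_{\tilde E_z}(0)-\tfrac12-H\sqrt{\tfrac s{4\pi}}=\EE\Big[\Phi\Big(-\int_0^1Z\cdot\nabla_{y'}v(a\sigma Z,z)\,da\Big)\Big]-\frac12-\frac{H\sigma}{\sqrt{8\pi}}.
\]
The right side is smooth in $(\sigma,z)$, including at $\sigma=0$. By \eqref{eq:content} it is $O(\sigma^2)$, so it equals $\sigma^2$ times a smooth function. Its $z$-derivatives are therefore $O(s)$, and we may differentiate \eqref{eq:R} under the integral sign any number of times.
\end{proof}

\subsection{Nonlocal curvature of spheres}

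\begin{lemma}\label{lem:sphere}
Let $\cK(R)$ be the value of $\cK$ for a ball of radius $R$. If $\alpha\in(1,2)$, then $\cK(R)=R^{-\alpha}\cK(1)<0$. If $\alpha=1$, then $\cK(R)=R^{-1}\big(\cK(1)+\frac{n-1}{2\pi}\log R\big)$.
\end{lemma}

\begin{proof}
Both formulae follow from the substitution $s=R^2s'$ in \eqref{eq:R}. It remains to find the sign of $\cK(1)$ when $\alpha>1$.

Let $|x|=1$. Write the Brownian displacement at time $s$ as $2\sqrt s\,\Lambda e$, where $e$ is uniform on the unit sphere and $\Lambda>0$ is independent of $e$. The point $x+2\sqrt s\,\Lambda e$ lies outside the ball precisely when $-x\cdot e<\sqrt s\,\Lambda$. The variable $-x\cdot e$ has density $b_n(1-y^2)^{(n-3)/2}$ on $(-1,1)$, for some $b_n>0$. Hence
\[
P_s\one_{\{d>0\}}(x)-\tfrac12=\EE[\Pi(\sqrt s\,\Lambda)],\qquad\Pi(y)=b_n\int_0^{y\wedge1}(1-v^2)^{(n-3)/2}dv.
\]
Since $|\Pi(y)-b_ny|\le Cy^2$, comparison with \eqref{eq:content} gives $H/\sqrt{4\pi}=b_n\EE[\Lambda]$. Substituting $y=\sqrt s\,\Lambda$ and integrating by parts, we find
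\begin{align*}
\cK(1)&=2c_\alpha\EE[\Lambda^\alpha]\int_0^\infty\frac{\Pi(y)-b_ny}{y^{1+\alpha}}\,dy\\
&=\frac{2c_\alpha b_n\EE[\Lambda^\alpha]}\alpha\Big(\int_0^1\frac{(1-y^2)^{(n-3)/2}-1}{y^\alpha}\,dy-\frac1{\alpha-1}\Big).
\end{align*}
For $n\ge2$ the last integral is at most
\[ \int_0^1\frac{(1-y^2)^{-1/2}-1}{y^2}\,dy=\Big[\frac{1-\sqrt{1-y^2}}y\Big]_0^1=1<\frac1{\alpha-1}.\qedhere \]
\end{proof}

\end{document}
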